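\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dist}{Dist}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\frob}{^{\mathrm F}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
\newcommand{\rad}{\mathfrak r}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\begin{document}

\title{Socles of Weyl modules for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the length of the socle of a Weyl module for a reductive
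group is bounded by a constant which depends only on the root system,
and not on the highest weight or the characteristic. When the
coordinates of the highest weight have generic leading digits we show
that the socle is simple and identify it, however much the coordinates
differ in size. We end by showing that, for irreducible simply laced
root systems in odd characteristic, the cohomology groups of line
bundles on the flag variety have socles of bounded length only in
degrees zero and one and in the top degree.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic
$p>0$ and $G$ is a connected reductive group over $k$. Each Weyl module
$\Delta(\lambda)$ for $G$ has simple head $L(\lambda)$, but its socle
is much harder to describe. This socle determines the injective hull
of $\Delta(\lambda)$. It is isomorphic to the head of the induced
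module $\nabla(\lambda)$, and so also governs how the sections of a
line bundle on the flag variety are generated under $G$. Its
description is part of the open problem of finding the module structure
of the cohomology of such line bundles \cite[Problem 2.6]{andsurvey}.

The socle is always simple for $\SL_2$. The same was proved for $\SL_3$
by Jantzen \cite[6.9]{jancrelle} when $p>3$, and by Parker
\cite[Proposition 4.11]{parker} for every $p$, but it fails for
$\SL_4$. For general $G$, Jantzen \cite{jancrelle} and Andersen
\cite{andgen} showed that the socle is simple when $\lambda$ is
generic. This means that $\lambda=\lambda^0+p^n\lambda^1$, with
$\lambda^0$ a $p^n$-restricted weight and $\lambda^1$ well inside the
lowest alcove. The further socle layers were studied under similar
hypotheses by Doty and Sullivan \cite{ds} and Lin \cite{lin}.

These hypotheses require $p$ to be large and all the coordinates of
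$\lambda$ to have the same number of $p$-adic digits. For arbitrary
weights, the only general bound on the length of the socle that we know
of comes from the composition length of the whole module. That can be
bounded in terms of the root system and the number of digits of
$\lambda$ (see \cite{bnppss,ps}), but it can grow exponentially with the
number of digits even for $\SL_2$. To our knowledge it has remained open
whether the socles of the Weyl modules for a fixed group have bounded
length.

We will prove that they do, with a bound which depends only on the
root system (Theorem \ref{main}). There is no restriction on the type,
the prime or the weight. We will also show that the socle is simple, and
give its highest weight, under a condition on the leading digits which
allows the coordinates to have quite different sizes (Theorem
\ref{simple}).

We fix notation in Section \ref{prelim} and explain the plan of the
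proof in Section \ref{strategy}. Section \ref{deepsec} contains a
vanishing result on partial flag varieties which is uniform in $p$. In
Section \ref{headsec} we use this to compute the heads of certain
parabolically induced modules over the first Frobenius kernel
(Proposition \ref{step}). The two theorems are deduced from that
computation in Sections \ref{mainsec} and \ref{simplesec}.

Section \ref{examples} gives some examples. They show that the bound for
$\SL_n$ must grow at least exponentially with $n$, in every odd
characteristic. Finally, in Section \ref{higher} we consider the other
cohomology groups $H^i(\lambda)$. Starting from a theorem of Liu
\cite{liu} for $\SL_3$, we show that the analogue of Theorem \ref{main}
fails in every degree $1<i<\dim G/B$ when the root system is irreducible
and simply laced and $p$ is odd.

\section{Preliminaries}\label{prelim}

Our general reference is \cite{jantzen}, and all modules are rational
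and finite dimensional. We write $\ell(M)$ for the composition length
of $M$ and $\hd M$ for its head. For any submodule $M'$ of $M$ we have
\begin{equation}\label{subadd}
\ell(\hd M)\leq \ell(\hd M')+\ell(\hd (M/M')).
\end{equation}

Passing to the simply connected cover of the derived group does not
change the submodules of a Weyl module, so we assume that $G$ is
non-trivial, semisimple and simply connected. Let $T$ be a maximal
torus, with character group $X$ and roots $R$. Choose positive roots
$R^+$, with simple roots $S$, and let $B$ be the Borel subgroup
corresponding to the negative roots. Put $N=|R^+|$. Let $\rho$ be half
the sum of the positive roots, $w_0$ the longest element of the Weyl
group $W$, and $X_1$ the set of $p$-restricted weights. The
\emph{coordinates} of a weight $\lambda$ are the integers
$\pair{\lambda}{\alpha}$ for $\alpha\in S$.

A subset $I$ of $S$ determines a root subsystem $R_I$, a subgroup $W_I$
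of $W$ with longest element $w_I$, and a parabolic subgroup
$P_I\supseteq B$. A weight $\nu$ is \emph{$I$-dominant} if
$\pair{\nu}{\alpha}\geq0$ for all $\alpha\in I$. In that case
$\nabla_I(\nu)=\ind_B^{P_I}\nu$ has a simple socle $L_I(\nu)$. These are
the induced and simple modules for the Levi factor, inflated to $P_I$,
and every simple $P_I$-module is some $L_I(\nu)$. We omit the subscript
when $I=S$. Contravariant duality gives
$\soc\Delta(\lambda)\cong\hd\nabla(\lambda)$, and we will work with the
latter.

Call a $P_I$-module $E$ \emph{acyclic} if $R^i\ind_{P_I}^GE=0$ for all
$i>0$. If $\nu$ is dominant then $\nabla_I(\nu)$ is acyclic by Kempf's
vanishing theorem, and it induces to $\nabla(\nu)$. For such $\nu$ we put
$$M_I(\nu)=\ind_{P_I}^GL_I(\nu)\subseteq\nabla(\nu).$$
This is non-zero, because $L_I(\nu)$ is a quotient of $L(\nu)$ as a
$P_I$-module \cite[II, 2.11]{jantzen}. The extreme cases are
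$M_{\emptyset}(\nu)=\nabla(\nu)$ and $M_S(\nu)=L(\nu)$.

To measure weights we set, for $x\in X\otimes\mathbb R$,
$$|x|_I=\max_{\beta\in R_I}|\pair{x}{\beta}|,\qquad |x|=|x|_S,\qquad
g=|\rho|,$$
with $|x|_{\emptyset}=0$. Thus $|\cdot|$ is a $W$-invariant norm and
$g$ is the largest height of a coroot. If $\mu\in X_1$ and
$|c_\beta|\leq p-1$ for all $\beta\in R^+$ then
\begin{equation}\label{norms}
|\mu|\leq(p-1)g\qquad\text{and}\qquad
\Big|\sum_{\beta\in R^+}c_\beta\beta\Big|\leq2(p-1)g.
\end{equation}
For the second inequality, note that
$\sum_{\beta\in R^+}|\pair{\beta}{\gamma}|$ depends only on the
$W$-orbit of the root $\gamma$, and equals $\pair{2\rho}{\gamma}$ when
$\gamma$ is dominant.

Any weight $\xi$ of $\nabla_I(\nu)$ lies in the convex hull of
$W_I\nu$, and is obtained from $\nu$ by subtracting roots in $I$. Hence
\begin{equation}\label{weights}
|\xi|_I\leq|\nu|_I\qquad\text{and}\qquad
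\pair{\xi}{\alpha}\geq\pair{\nu}{\alpha}\ \text{ for all }
\alpha\in S\setminus I.
\end{equation}
Induced modules with highest weight in the closure of the lowest alcove
are simple \cite[II, 5.6]{jantzen}, so
\begin{equation}\label{alcove}
\nabla_I(\nu)=L_I(\nu)\qquad\text{if }|\nu|_I\leq p-g.
\end{equation}

Let $G_1$ be the first Frobenius kernel of $G$, and write $E\frob$ for
the Frobenius twist of $E$. By Steinberg's tensor product theorem the
simple $G$-modules are the modules
$L(\mu+p\eta)\cong L(\mu)\otimes L(\eta)\frob$, with $\mu\in X_1$ and
$\eta$ dominant. For $\mu,\mu'\in X_1$ the space
$\Hom_G(L(\mu)\otimes E\frob,L(\mu')\otimes (E')\frob)$ is isomorphic to
$\Hom_G(E,E')$ if $\mu=\mu'$, and is zero otherwise. It follows that
\begin{equation}\label{twisthead}
\hd(L(\mu)\otimes E\frob)\cong L(\mu)\otimes(\hd E)\frob.
\end{equation}

Now let $P=P_I$. The $G_1$-socle of a $G_1P$-module is a submodule of the
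form $\bigoplus_{\mu\in X_1}L(\mu)\otimes E_\mu\frob$ for certain
$P$-modules $E_\mu$. In particular the simple $G_1P$-modules are the
modules $L(\mu)\otimes L_I(\eta)\frob$, with $\mu\in X_1$ and $\eta$ an
$I$-dominant weight. By \cite[I, 4.8 and 6.11]{jantzen} we have
\begin{equation}\label{untwist}
R^i\ind_{G_1P}^G(L(\mu)\otimes E\frob)\cong
L(\mu)\otimes(R^i\ind_P^GE)\frob
\end{equation}
for every $P$-module $E$. The functor $Z_I=\ind_P^{G_1P}$ is exact, and
hence
\begin{equation}\label{stages}
R^i\ind_P^GE\cong R^i\ind_{G_1P}^GZ_I(E).
\end{equation}
The character of $Z_I(E)$ is the character of $E$ multiplied by
\begin{equation}\label{char}
\prod_{\beta\in R^+\setminus R_I}(1+e^{-\beta}+\cdots+e^{-(p-1)\beta}).
\end{equation}
The baby Verma module $Z_{\emptyset}(\nu)$ has simple $G_1$-socle. If
$\nu\in X_1$ then this socle is $L(\nu)$ as a $G_1T$-module
\cite[II, 3.10 and 9.6]{jantzen}.

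Bendel, Nakano, Parshall, Pillen, Scott and Stewart \cite{bnppss} have
shown that the lengths of the indecomposable projective $G_1$-modules
are bounded in terms of $R$, independently of $p$. (They take $R$
irreducible, and the general case follows by forming outer tensor
products.) We need the following consequence; see \cite{ps} for related
bounds.

\begin{lemma}\label{length}
For each $a\geq0$ there is a constant $D(a)$, depending only on $a$ and
$R$, such that $\ell(\nabla_I(\nu))\leq D(a)$ whenever $\nu$ is
$I$-dominant and $|\nu|_I\leq pa$.
\end{lemma}
\pf There are finitely many $I$, so by restricting to the derived group
of the Levi factor we may assume that $I=S$. As $Z_\emptyset(\nu)$ has
simple $G_1$-socle it embeds in an indecomposable injective
$G_1$-module, which is also projective. Its length is therefore at most
some constant $z$ depending only on $R$. By (\ref{norms}) and
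(\ref{char}), each of its composition factors $L(\mu)\otimes p\eta$ has
$|\eta|\leq a+3g$. Such a factor induces to zero or to
$L(\mu)\otimes\nabla(\eta)\frob$, which has length at most
$\dim\nabla(\eta)\leq(a+4g)^N$. Since induction is left exact we may
take $D(a)=z(a+4g)^N$.\qed

\section{Overall strategy}\label{strategy}

Suppose first that all the coordinates of $\lambda$ are large compared
with $p$. Then the $G_1$-head of $\nabla(\lambda)$ is induced from the
simple head of $Z_\emptyset(\lambda)$. It has the form
$L(\tau)\otimes\nabla(\nu)\frob$ with $\nu$ close to $\lambda/p$, and by
(\ref{twisthead}) the heads of $\nabla(\lambda)$ and $\nabla(\nu)$ have
the same length. We have removed one digit from $\lambda$ at no cost.
The comparison with baby Verma modules goes back to \cite{jancrelle} and
underlies \cite{andgen,ds,lin}. For $\SL_3$, induction by untwisting the
top layer of a $p$-filtration is used in \cite{parker} to study heads
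and in \cite{coxparker} to construct homomorphisms.

This step fails as soon as one coordinate becomes small, although the
others may still have arbitrarily many digits. We cannot afford to lose
even a constant factor for each remaining digit. We therefore collect
the small coordinates into a set $I$ and filter $\nabla(\nu)$ by modules
of the form $M_I(\eta)$. By Lemma \ref{length} the number of factors is
bounded.

The point is that $Z_I(L_I(\eta))$ again has a simple head. We will
deduce that digits can be removed from $M_I(\eta)$ at no cost for as
long as the coordinates \emph{outside $I$} remain large. When one of
these becomes small we enlarge $I$ and filter again. As $I$ can be
enlarged at most $|S|$ times, the total loss is bounded. If the leading
digits are generic then each of the filtrations has only one factor, and
the procedure computes the head exactly.

It remains to say what is meant by large, in a way which does not depend
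on $p$. This is the purpose of the next section.

\section{Deep weights}\label{deepsec}

We begin with a uniform version of Serre's vanishing theorem. For an
integer $a\geq0$ put
$$b(a)=(a+1)\big(1+2g(a+g)\big)^N.$$

\begin{lemma}\label{vanish}
Let $\eta$ be dominant with $|\eta|_I\leq a$. If $p\geq a+g$, or if
$\pair{\eta}{\alpha}\geq b(a)$ for all $\alpha\in S\setminus I$, then
$L_I(\eta)$ is acyclic.
\end{lemma}
\pf If $p\geq a+g$ then $L_I(\eta)=\nabla_I(\eta)$ by (\ref{alcove}), and
this is acyclic. So suppose that $p<a+g$, and put $P=P_I$ and $t=1+2gp$.
By (\ref{weights}) it is enough to prove the following claim. If
$i\geq1$ and $d\geq0$ are integers, and every weight $\xi$ of a
$P$-module $E$ satisfies
$$|\xi|_I\leq d\qquad\text{and}\qquad
\pair{\xi}{\alpha}\geq(d+1)(t^{N+1-i}-1)\ \text{ for all }
\alpha\in S\setminus I,$$
then $R^i\ind_P^GE=0$.

This is clear for $i>N$, as $\dim G/P\leq N$. We use descending
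induction on $i$, so let $i\leq N$. Choose a power $q$ of $p$ with
$d<q\leq p(d+1)$, and let $Y=\nabla_I((q-1)\rho)$. This is a Steinberg
module for the Levi factor, so $Y^*$ is also of the form
$\nabla_I(\sigma)$. By the tensor identity
$E\otimes Y\cong\ind_B^P(E\otimes(q-1)\rho)$. All weights of
$E\otimes(q-1)\rho$ are $I$-dominant, so by Kempf's theorem $E\otimes Y$
has a filtration by modules of the form $\nabla_I(\sigma)$. By the
theorem on tensor products of modules with good filtrations
\cite[II, 4.21]{jantzen}, the same is true of $E'=E\otimes Y\otimes Y^*$.

The weights of $Y\otimes Y^*$ have norm at most $2qg\leq(t-1)(d+1)$.
Define $d'$ by $d'+1=t(d+1)$. Then each weight $\xi$ of $E'$ satisfies
$|\xi|_I\leq d'$, and for $\alpha\in S\setminus I$ it satisfies
$$\pair{\xi}{\alpha}\geq(d+1)(t^{N+1-i}-t)=(d'+1)(t^{N-i}-1)\geq0.$$
In particular the factors in our filtration of $E'$ have dominant
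highest weights, and so $E'$ is acyclic. Let $K$ be the kernel of the
surjection $E'\to E$ given by evaluation. Then
$R^i\ind_P^GE\cong R^{i+1}\ind_P^GK$, which is zero by the claim for
$i+1$ and $d'$.\qed

\begin{definition}\label{deep}
A dominant weight $\nu$ is \emph{$I$-deep} if the following holds.
Whenever $\eta$ is an $I$-dominant weight with
$|p\eta-\xi|\leq5(p-1)g$ for some weight $\xi$ of $\nabla_I(\nu)$, the
weight $\eta$ is dominant and $L_I(\eta)$ is acyclic.
\end{definition}

Put $c(a)=b(a+5g)+5g$.

\begin{lemma}\label{criteria}
A dominant weight $\nu$ is $I$-deep in each of the following cases.
\begin{enumerate}
\item[(i)] For some integer $a\geq 0$ we have $|\nu|_I\leq pa$ and
$\pair{\nu}{\alpha}\geq pc(a)$ for all $\alpha\in S\setminus I$.
\item[(ii)] We have $p\geq6g$ and $|\nu|_I\leq p$, and
$\pair{\nu}{\alpha}\geq5(p-1)g$ for all $\alpha\in S\setminus I$.
\end{enumerate}
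\end{lemma}
\pf Let $\eta$ be as in Definition \ref{deep}, let
$\alpha\in S\setminus I$, and use (\ref{weights}). In case (i) we find
that $|\eta|_I\leq a+5g$ and $\pair{\eta}{\alpha}\geq b(a+5g)$. In case
(ii) we find that $\pair{\eta}{\alpha}\geq0$, and that the integer
$|\eta|_I$ is strictly less than $1+5g$. In both cases $\eta$ is dominant
and Lemma \ref{vanish} applies.\qed

\begin{lemma}\label{close}
Let $\nu$ be $I$-deep and put $P=P_I$.
\begin{enumerate}
\item[(i)] If each weight of a $G_1P$-module $A$ lies within distance
$4(p-1)g$ of some weight of $\nabla_I(\nu)$, then
$R^i\ind_{G_1P}^GA=0$ for all $i>0$.
\item[(ii)] Every subquotient of $\nabla_I(\nu)$ is acyclic.
\end{enumerate}
\end{lemma}
\pf If $L(\mu)\otimes L_I(\eta)\frob$ is a composition factor of $A$ then
$\mu+p\eta$ is a weight of $A$. By (\ref{norms}) the weight $\eta$ is as
in Definition \ref{deep}, so $L_I(\eta)$ is acyclic. Part (i) now follows
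from (\ref{untwist}). If $E$ is a subquotient of $\nabla_I(\nu)$ then (i)
applies to $Z_I(E)$, by (\ref{norms}) and (\ref{char}). Hence (ii)
follows from (\ref{stages}).\qed

\section{Heads over the Frobenius kernel}\label{headsec}

In this section we fix $I\subseteq S$, and put $P=P_I$ and
$$\chi_I=(p-1)\sum_{\beta\in R^+\setminus R_I}\beta.$$
This weight is fixed by $W_I$, and so is a character of $P$. The set
$w_Iw_0X_1$ is a set of coset representatives for $pX$ in $X$. Hence for
each weight $\nu$ there are unique $\tau_I(\nu)\in X_1$ and
$\pi_I(\nu)\in X$ with
\begin{equation}\label{digit}
\nu-\chi_I=w_Iw_0\,\tau_I(\nu)+p\,\pi_I(\nu).
\end{equation}
By (\ref{norms}) we have
\begin{equation}\label{contract}
|p\,\pi_I(\nu)-\nu|\leq3(p-1)g.
\end{equation}

The next lemma is the parabolic form of the usual description of the
head of a baby Verma module. These modules are studied in detail by Abe
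and Kaneda \cite{ak}. We include a proof of the statement which we need,
valid for all $p$.

\begin{lemma}\label{baby}
If $\nu$ is $I$-dominant then so is $\pi_I(\nu)$, and the $G_1$-head of
$Z_I(L_I(\nu))$ is isomorphic as a $G_1P$-module to
$L(\tau_I(\nu))\otimes L_I(\pi_I(\nu))\frob$.
\end{lemma}
\pf We first find the $G_1$-socle of $Z_I(L_I(\sigma))$, for an
$I$-dominant weight $\sigma=\sigma_0+p\sigma_1$ with $\sigma_0\in X_1$.
The module $L_I(\sigma_0)$ remains simple for $P_1T$
\cite[II, 3.15]{jantzen}, and so embeds in
$\ind_{B_1T}^{P_1T}\sigma_0$. Therefore $Z_I(L_I(\sigma_0))$ embeds in
$Z_\emptyset(\sigma_0)$ as a $G_1T$-module. Its $G_1$-socle is thus
$L(\sigma_0)\otimes E\frob$, where $E$ is a one-dimensional $P$-module of
weight zero, that is, the trivial module. Steinberg's theorem and the
tensor identity give
$$Z_I(L_I(\sigma))\cong Z_I(L_I(\sigma_0))\otimes L_I(\sigma_1)\frob,$$
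and so the $G_1$-socle of $Z_I(L_I(\sigma))$ is
$L(\sigma_0)\otimes L_I(\sigma_1)\frob$.

By \cite[I, 8.20]{jantzen} there is a character $\chi$ of $P$ with
$Z_I(V)^*\cong Z_I(V^*\otimes\chi)$ for all $P$-modules $V$, and
(\ref{char}) shows that $\chi=\chi_I$. So $Z_I(L_I(\nu))$ is dual to
$Z_I(L_I(\sigma))$ for $\sigma=\chi_I-w_I\nu$, and its $G_1$-head is
$$L(-w_0\sigma_0)\otimes L_I(-w_I\sigma_1)\frob.$$
Applying $-w_I$ to the equation $\chi_I-w_I\nu=\sigma_0+p\sigma_1$ and
comparing with (\ref{digit}), we see that $-w_0\sigma_0=\tau_I(\nu)$ and
$-w_I\sigma_1=\pi_I(\nu)$.\qed

We now show that for deep weights the formation of this head commutes
with induction to $G$.

\begin{proposition}\label{step}
If $\nu$ is $I$-deep then $\pi_I(\nu)$ is dominant and
$$\hd M_I(\nu)\cong L(\tau_I(\nu))\otimes\big(\hd M_I(\pi_I(\nu))\big)\frob.$$
In particular the heads of $M_I(\nu)$ and $M_I(\pi_I(\nu))$ have the same
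length.
\end{proposition}
\pf The weight $\pi_I(\nu)$ is dominant by (\ref{contract}) and
Definition \ref{deep}. In this proof we write $\ind$ for
$\ind_{G_1P}^G$. Put $Z=Z_I(L_I(\nu))$ and $M=M_I(\nu)=\ind Z$.

Let $\rad$ be the Jacobson radical of the finite dimensional algebra
$\Dist(G_1)$, so that the $G_1$-head of any module $A$ is $A/\rad A$. The
group $G$ is reduced and acts on $\Dist(G_1)$ by algebra automorphisms.
Hence $\rad$ is a $G$-module under the adjoint action. By the
Poincar\'e--Birkhoff--Witt theorem and (\ref{norms}), its weights have
norm at most $2(p-1)g$.

The action map $m_Z:\rad\otimes Z\to Z$ is a homomorphism of
$G_1P$-modules. If $K$ is its kernel then we have exact sequences
$$0\to K\to\rad\otimes Z\to\rad Z\to0\qquad\text{and}\qquad
0\to\rad Z\to Z\to Z/\rad Z\to0.$$
By (\ref{norms}) and (\ref{char}), Lemma \ref{close}(i) applies to $K$
and to $\rad Z$. Both sequences therefore remain exact after we apply
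$\ind$. In particular the image of $\ind(m_Z)$ is $\ind(\rad Z)$, and its
cokernel is $\ind(Z/\rad Z)$.

Let $\epsilon:M\to Z$ be the evaluation map. The isomorphism
$\rad\otimes M\cong\ind(\rad\otimes Z)$ in the tensor identity
corresponds under Frobenius reciprocity to $1\otimes\epsilon$. As
$\epsilon$ commutes with the action of $G_1$, the action map
$m_M:\rad\otimes M\to M$ satisfies
$\epsilon\circ m_M=m_Z\circ(1\otimes\epsilon)$. By Frobenius reciprocity
again, the tensor identity identifies $m_M$ with $\ind(m_Z)$. Taking
cokernels, and using Lemma \ref{baby} and (\ref{untwist}), we obtain
$$M/\rad M\cong\ind(Z/\rad Z)\cong
L(\tau_I(\nu))\otimes M_I(\pi_I(\nu))\frob.$$
Simple $G$-modules are semisimple for $G_1$, so $M$ and $M/\rad M$ have
the same head over $G$. The result now follows from
(\ref{twisthead}).\qed

\section{Heads of induced modules I: arbitrary weights}\label{mainsec}

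We prove the bound for all of the modules $M_I(\nu)$ together.

\begin{proposition}\label{induction}
For each $I\subseteq S$ and each integer $a\geq0$ there is a constant
$C(I,a)$, depending only on $R$, $I$ and $a$, such that
$$\ell(\hd M_I(\nu))\leq C(I,a)$$
for all primes $p$ and all dominant $\nu$ with $|\nu|_I\leq pa$.
\end{proposition}
\pf We use descending induction on $I$. As $M_S(\nu)$ is simple we may
take $C(S,a)=1$. Suppose that $I\neq S$, and that $C(J,a')$ exists for
all $J\supsetneq I$ and all $a'$. There is no harm in enlarging $a$, so
we assume that $a\geq3g$.

\noindent\textbf{Step 1: Removing digits.} Suppose that
$\pair{\nu}{\alpha}\geq pc(a)$ for all $\alpha\in S\setminus I$. Then
$\nu$ is $I$-deep by Lemma \ref{criteria}(i). By Proposition \ref{step}
we may replace $\nu$ by the dominant weight $\pi_I(\nu)$ without changing
the length of the head. By (\ref{contract}) we have
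$$|\pi_I(\nu)|_I\leq a+3g\leq pa,$$
so our hypothesis is preserved. Since $I\neq S$ we have
$|\nu|\geq pc(a)>3g$, and so (\ref{contract}) also gives
$|\pi_I(\nu)|<|\nu|$. After finitely many such replacements we may
therefore assume that
\begin{equation}\label{small}
\pair{\nu}{\alpha}<pc(a)\quad\text{for some }\alpha\in S\setminus I.
\end{equation}

\noindent\textbf{Step 2: Enlarging $I$.} Put $a_0=a$ and
$a_{j+1}=g\max(a_j,c(a_j))$. These numbers do not depend on $p$ or $\nu$.
We construct sets $I=I_0\subset I_1\subset\cdots$ with
$|\nu|_{I_j}\leq pa_j$, as follows. If some $\alpha\in S\setminus I_j$ has
$\pair{\nu}{\alpha}<pc(a_j)$, we put $I_{j+1}=I_j\cup\{\alpha\}$. The
coordinates of $\nu$ indexed by $I_{j+1}$ are then at most
$p\max(a_j,c(a_j))$. As coroots have height at most $g$, this gives
$|\nu|_{I_{j+1}}\leq pa_{j+1}$. If there is no such $\alpha$, we stop.

By (\ref{small}) the construction stops at some $J=I_s$ with
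$1\leq s\leq|S|$. We have $|\nu|_J\leq pa_s$, and $\nu$ is $J$-deep by
Lemma \ref{criteria}(i).

\noindent\textbf{Step 3: Filtering.} Let
$$V=\ind_{P_I}^{P_J}L_I(\nu)\subseteq\nabla_J(\nu),$$
so that $M_I(\nu)=\ind_{P_J}^GV$. By Lemma \ref{length} the module $V$
has at most $D(a_s)$ composition factors $L_J(\eta)$. By (\ref{weights})
each such $\eta$ is dominant with $|\eta|_J\leq pa_s$. All subquotients
of $V$ are acyclic by Lemma \ref{close}(ii). A composition series of $V$
therefore induces to a filtration of $M_I(\nu)$ whose factors are the
modules $M_J(\eta)$. By (\ref{subadd}) and the inductive hypothesis,
$$\ell(\hd M_I(\nu))\leq D(a_s)\,C(J,a_s).$$
We take $C(I,a)$ to be the maximum of the right-hand side over all
$J\supsetneq I$ and $1\leq s\leq|S|$.\qed

When $I$ is empty the condition on $\nu$ is vacuous and
$M_I(\nu)=\nabla(\nu)$. Taking $C(R)=C(\emptyset,0)$ we have proved

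\begin{theorem}\label{main}
For each root system $R$ there is a constant $C(R)$ with the following
property. If $G$ is a connected reductive group with root system $R$,
over an algebraically closed field of any characteristic $p>0$, then
$$\ell(\soc\Delta(\lambda))=\ell(\hd\nabla(\lambda))\leq C(R)$$
for every dominant weight $\lambda$.
\end{theorem}

\begin{corollary}
Every Weyl module embeds in a direct sum of at most $C(R)$ indecomposable
injective $G$-modules, and every induced module $\nabla(\lambda)$ is
generated by at most $C(R)$ vectors. For each $r\geq1$, the socle of a
Weyl module over the $r$th Frobenius kernel has at most $C(R)$ isotypic
components.
\end{corollary}
\pf The first two statements are immediate from the theorem. (The
injective modules here are infinite dimensional.) For the last, each
isotypic component is a non-zero $G$-submodule, and their sum is
direct.\qed

\section{Heads of induced modules II: generic leading digits}
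\label{simplesec}

We now give a condition under which nothing is lost in Step 3 above.
Given a dominant weight $\lambda$ and $r\geq0$, let
$$I(r)=\{\alpha\in S\mid\pair{\lambda}{\alpha}<p^{r+1}\}.$$

\begin{definition}\label{generic}
The weight $\lambda$ has \emph{generic leading digits} if for all
$r\geq0$ we have
$$|\lambda|_{I(r)}\leq(p-4g)p^r\qquad\text{and}\qquad
\pair{\lambda}{\alpha}\geq5gp^{r+1}\ \text{ for all }
\alpha\in S\setminus I(r).$$
\end{definition}

If all the coordinates have the same number of digits, this is a
condition of the kind used by Jantzen and Andersen. However, no such
relation between the coordinates is required. For $p>4g$ it is enough
that each coordinate separately should lie in the set
$$\Big[0,\frac{p-4g}{g}\Big]\cup\bigcup_{r\geq1}
\Big[5gp^r,\frac{p-4g}{g}\,p^r\Big].$$
The logarithmic density of this set tends to one as $p$ tends to
infinity.

\begin{theorem}\label{simple}
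Suppose that $\lambda$ has generic leading digits, and let $n$ be minimal
such that $I(n)=S$. Put $\nu_0=\lambda$, and for $0\leq r<n$ use
{\rm(\ref{digit})} to define $\mu_r=\tau_{I(r)}(\nu_r)$ and
$\nu_{r+1}=\pi_{I(r)}(\nu_r)$. Then
$$\soc\Delta(\lambda)\cong
L(\mu_0+p\mu_1+\cdots+p^{n-1}\mu_{n-1}+p^n\nu_n).$$
\end{theorem}
\pf By (\ref{contract}) and induction we have
$|\nu_r-p^{-r}\lambda|\leq3g$ for $0\leq r\leq n$. Hence
\begin{equation}\label{estimates}
|\nu_r|_{I(r)}\leq p-g\qquad\text{and}\qquad
\pair{\nu_r}{\alpha}\geq5gp-3g\ \text{ for all }\alpha\in S\setminus I(r).
\end{equation}
If $n=0$ then $\nabla(\lambda)$ is simple by (\ref{alcove}), and we are
done. Otherwise some coordinate of $\lambda$ is at least $5gp^n$ and at
most $(p-4g)p^n$, and so $p\geq9g$.

Suppose that $r<n$ and that $\nu_r$ is dominant. By (\ref{estimates}) and
Lemma \ref{criteria}(ii) it is $I(r)$-deep, and so $\nu_{r+1}$ is
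dominant. Since $I(r)\subseteq I(r+1)$, it follows from (\ref{estimates})
and (\ref{alcove}) that $M_{I(r)}(\nu_r)=\nabla(\nu_r)$ and
$M_{I(r)}(\nu_{r+1})=\nabla(\nu_{r+1})$. Proposition \ref{step} now gives
$$\hd\nabla(\nu_r)\cong L(\mu_r)\otimes(\hd\nabla(\nu_{r+1}))\frob.$$
By induction this holds for all $r<n$. Finally $\nabla(\nu_n)$ is simple
by (\ref{estimates}) and (\ref{alcove}), and the result follows from
Steinberg's theorem.\qed

\section{Examples}\label{examples}

In this section we write weights in terms of their coordinates. We first
illustrate Theorem \ref{simple} with a weight whose coordinates have one,
two and three digits.

\begin{example}
Let $G=\SL_4$ and $p=31$, so that $g=3$, and let
$$\lambda=(2,\,16p,\,17p^2)=(2,496,16337).$$
Here $I(0)=\{\alpha_1\}$, $I(1)=\{\alpha_1,\alpha_2\}$ and $I(2)=S$, and
the conditions in Definition \ref{generic} are satisfied. Writing
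$(t_1,t_2,t_3)$ for $\mu_0$ and $(u_1,u_2,u_3)$ for $\mu_1$, the two
instances of (\ref{digit}) are
\begin{align*}
\lambda-(0,90,60)&=(t_3,\,-t_2-t_3,\,-t_1)+31\nu_1,\\
\nu_1-(0,0,120)&=(u_2,\,u_3,\,-u_1-u_2-u_3)+31\nu_2.
\end{align*}
These give $\mu_0=(29,26,2)$ and $\nu_1=(0,14,526)$, and then
$\mu_1=(14,0,14)$ and $\nu_2=(0,0,14)$. Thus
$\soc\Delta(\lambda)\cong L(463,26,13890)$.
\end{example}

The socle need not be simple without some condition on the leading
digits, however large $p$ may be.

\begin{example}\label{slfour}
Let $G=\SL_4$, let $p$ be odd, and take $\lambda=(p-2)\rho$. A theorem of
Carter and Payne \cite{cp} gives a non-zero homomorphism
$\nabla(\lambda)\to\nabla(\lambda-d\beta)$ whenever $\beta\in R^+$, the
weight $\lambda-d\beta$ is dominant, $0<d<p$, and
$\pair{\lambda+\rho}{\beta}\equiv d\pmod p$. Taking $d=p-2$, and
$\beta=\alpha_2+\alpha_3$ or $\alpha_1+\alpha_2$, we obtain non-zero maps
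from $\nabla(\lambda)$ to $\nabla(2p-4,0,0)$ and to $\nabla(0,0,2p-4)$.

The first of these modules is a symmetric power. By \cite{doty} the
highest weights of its composition factors are $(2p-4,0,0)$ and
$(2,p-3,0)$, which coincide when $p=3$. Those of the second module are
obtained by reversing the coordinates. The two modules have no
composition factor in common, and so $\ell(\hd\nabla(\lambda))\geq2$.
\end{example}

Such examples can be transferred from a Levi factor to $G$.

\begin{proposition}\label{levi}
Let $\lambda$ be dominant, with $\pair{\lambda}{\alpha}\geq b(|\lambda|_I)$
for all $\alpha\in S\setminus I$. Then
$\ell(\hd\nabla(\lambda))\geq\ell(\hd\nabla_I(\lambda))$.
\end{proposition}
\pf By (\ref{weights}) and Lemma \ref{vanish}, each composition factor of
$\nabla_I(\lambda)$ is acyclic and has dominant highest weight. Hence
$\nabla(\lambda)$ maps onto $\ind_{P_I}^G(\hd\nabla_I(\lambda))$, which is
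a direct sum of $\ell(\hd\nabla_I(\lambda))$ non-zero modules.\qed

\begin{corollary}
For every odd $p$ and every $n\geq2$, the group $\SL_n$ has a Weyl module
whose socle has length at least $2^{\lfloor n/4\rfloor}$.
\end{corollary}
\pf Choose $I$ so that $R_I$ consists of $\lfloor n/4\rfloor$ components
of type $A_3$. Let the coordinates of $\lambda$ in $I$ equal $p-2$, and
let the others be large. Over the derived group of the Levi factor,
$\nabla_I(\lambda)$ is an outer tensor product of copies of the module in
Example \ref{slfour}. Now apply Proposition \ref{levi}.\qed

Thus the dependence on $R$ in Theorem \ref{main} cannot be removed. The
constant given by our proof is far larger than this lower bound, and we
have not determined the best value.

\section{Higher cohomology and a theorem of Liu}\label{higher}

For $\lambda\in X$ let $H^i(\lambda)=R^i\ind_B^G\lambda$, the $i$th
cohomology group of the corresponding line bundle on $G/B$. We say that
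the degree $i$ is \emph{bounded} for $G$ if the lengths
$\ell(\soc H^i(\lambda))$ are bounded as $\lambda$ runs over $X$.

\begin{theorem}\label{degrees}
The degrees $0$, $1$ and $N$ are bounded for every $G$. If $R$ is
irreducible and simply laced, and $p$ is odd, then no degree $i$ with
$1<i<N$ is bounded.
\end{theorem}
\pf If $H^0(\lambda)$ is non-zero then it has simple socle, and Andersen
\cite{andfirst} proved the same for $H^1(\lambda)$. By Serre duality
$H^N(\lambda)$ is zero or a Weyl module, so the degree $N$ is bounded by
Theorem \ref{main}. We prove the second statement by induction on the
rank. There is nothing to prove for $\SL_2$.

\noindent\textbf{Case (i): $G=\SL_3$.} We need to consider $i=2$. Let
$f(n)=\ell(\soc H^2(n,-n-2))$. Suppose that $n=ap^d+r$ with $d\geq1$,
$1\leq a\leq p-1$ and $0\leq r\leq p^d-2$, and put $r'=p^d-r-2$. Liu
\cite[Th\'eor\`eme 1]{liu} has shown that $H^2(n,-n-2)$ has a submodule
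$$\big(L(0,a)^{(d)}\otimes H^2(r,-r-2)\big)\oplus
\big(L(0,a-2)^{(d)}\otimes H^2(-r'-2,r')\big)$$
with quotient $L(0,a-1)^{(d)}\otimes\Delta(r,r')$. Here the superscript
$(d)$ denotes the $d$th Frobenius twist, and $L(0,-1)=0$.

The quotient is non-zero, so $f(n)\geq1$ whenever $n\geq p$ and
$n\not\equiv-1\pmod p$. Now take any $r\geq0$ with $r\not\equiv-1\pmod p$,
and choose $d$ so that $r'\geq p$. Then $r'\not\equiv-1\pmod p$, so
$f(r')\geq1$. By applying the graph automorphism we see that
$H^2(-r'-2,r')\neq0$. Tensoring with a non-zero module cannot decrease the
length of a socle. As $p$ is odd we may take $a=2$, and obtain
$$f(2p^d+r)\geq f(r)+1.$$
Since $2p^d+r\not\equiv-1\pmod p$ this can be iterated, and so $f$ is
unbounded.

\noindent\textbf{Case (ii): Rank at least three.} Choose
$I=S\setminus\{\alpha\}$ as in the following table, where
$N_I=|R^+\cap R_I|$ and $m=N-N_I=\dim G/P_I$.
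$$\begin{array}{|c|c|c|c|c|c|}
\hline
R&A_n\ (n\geq3)&D_n\ (n\geq4)&E_6&E_7&E_8\\ \hline
R_I&A_{n-1}&A_{n-1}&D_5&E_6&E_7\\ \hline
N_I&n(n-1)/2&n(n-1)/2&20&36&63\\ \hline
m&n&n(n-1)/2&16&27&57\\ \hline
\end{array}$$
In every case $m\leq N_I$. Put $P=P_I$ and
$H_I^j(\lambda)=R^j\ind_B^P\lambda$. Fix $j$ with $1<j<N_I$, and an
integer $s$. By the inductive hypothesis, applied to the derived group of
the Levi factor, there is a weight $\lambda$ such that
$\ell(\soc H^j_I(\lambda))\geq s$.

The fundamental weight $\varpi$ associated to $\alpha$ is a character of
$P$, and defines an ample line bundle on $G/P$. Let $E$ be one of the
finitely many composition factors of $\bigoplus_uH^u_I(\lambda)$. By
Serre's theorems on ample line bundles and Serre duality, for all large
$t$ the module $R^v\ind_P^G(E\otimes t\varpi)$ is non-zero precisely when
$v=0$, and $R^v\ind_P^G(E\otimes(-t\varpi))$ is non-zero precisely when
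$v=m$. For such $t$ the Leray spectral sequence gives
\begin{align*}
H^j(\lambda+t\varpi)&\cong\ind_P^G(H_I^j(\lambda)\otimes t\varpi),\\
H^{j+m}(\lambda-t\varpi)&\cong
R^m\ind_P^G(H_I^j(\lambda)\otimes(-t\varpi)).
\end{align*}
The two functors on the right are exact on subquotients of
$H^j_I(\lambda)$, and kill none of its composition factors. Hence both
modules on the left have socles of length at least $s$.

If $\pair{\mu+\rho}{\alpha}$ is a power of $p$ then
$H^i(\mu)\cong H^{i+1}(s_\alpha\cdot\mu)$ for all $i$
\cite[II, 5.4]{jantzen}, where
$s_\alpha\cdot\mu=s_\alpha(\mu+\rho)-\rho$. We may choose $t$ in the first
isomorphism above so that $\pair{\lambda+t\varpi+\rho}{\alpha}$ is a power
of $p$, and in the second so that $-\pair{\lambda-t\varpi+\rho}{\alpha}$ is
a power of $p$. The two modules then also occur as cohomology groups of
line bundles in degrees $j+1$ and $j+m-1$ respectively.

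As $s$ was arbitrary, none of the degrees $j$, $j+1$, $j+m-1$ and $j+m$ is
bounded. Letting $j$ vary, we obtain all $i$ with $2\leq i\leq N_I$ or
$m+1\leq i\leq N-1$. Since $m\leq N_I$, this covers every $i$ with
$1<i<N$.\qed

We have not classified the bounded degrees when $p=2$, or when there are
two root lengths.

\end{document}
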